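\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Zor}{\ZZ^{\rm or}}
\newcommand{\Qor}{\QQ^{\rm or}}
\newcommand{\U}{{\rm U}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Sq}{{\rm Sq}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Crystallographic filling constraints: immersed edges and a many-body index theorem}
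\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each of the 230 space groups, the fillings at which interacting spinless fermions can form a symmetric invertible insulator are exactly the ranks of twisted equivariant $K$-theory classes on the Brillouin torus. For spin-$\frac12$ electrons, the filling is a multiple of the greatest common divisor of the Wyckoff multiplicities. For $P4_2/mbc$ with time reversal it is a multiple of $8$, which rules out the conjectural interacting insulator at filling $4$. These results follow from a many-body bulk-edge index theorem in which the edge is an immersed manifold.
\end{abstract}

\tableofcontents

\section{Introduction}
Before the insulating phases of a crystal can be classified, one has to know whether there are any. The answer depends on the \emph{filling} $\nu$, the number of particles per primitive cell. With translation symmetry alone, a featureless insulator needs $\nu\in\ZZ$, however strong the interactions are. This is the Lieb--Schultz--Mattis--Oshikawa--Hastings theorem \cite{LSM,Osh,Has04,BBDF}. Glide reflections and screw rotations impose further divisibility conditions, and it is a long-standing problem to find the optimal ones.

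Without interactions, these conditions express the sticking together of energy bands \cite{MZ}. The valence bands of a crystal with space group $\Gamma$ form a twisted equivariant bundle over the Brillouin torus \cite{FM}, and $\nu$ is its rank. In their study of the wallpaper group $\sf pg$, Gomi and Thiang \cite{GT} show that this rank is even, identify the $K$-theory with the homology of the Klein bottle $\RR^2/\sf pg$, and prove an index theorem that reads a bulk invariant off an edge. They propose the three-dimensional Bieberbach groups as the next case. Their tools, Bloch bundles and Toeplitz operators, are not available once the particles interact.

For interacting systems, the first constraints from glides and screws came from flux threading \cite{PTAV}. Watanabe, Po, Vishwanath and Zaletel \cite{WPVZ} strengthened them by wrapping the crystal around the flat manifolds $\RR^3/\Gamma_0$, with $\Gamma_0\subset\Gamma$ a Bieberbach group, on the physical assumption that it keeps a unique gapped ground state there. Magnetic groups are treated in \cite{Wat}. These bounds do not always match band theory. For time-reversal symmetric electrons the two differ for ten space groups \cite{WPZV}. The best known is $P4_2/mbc$ (No.\ 135), the setting of the double Dirac semimetal \cite{WKRK}, where band insulators need $\nu\in8\ZZ$ but flat manifolds only give $\nu\in4\ZZ$. This left room for an insulator that exists only because of interactions. There are also general topological theories of such constraints and of crystalline phases \cite{ET,FH}, which start from an ansatz for the low-energy description.

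We work directly with states on the infinite lattice. Our only hypothesis is that the state is symmetric and \emph{invertible} in its symmetry class (Definition \ref{def:inv}). This is the usual mathematical expression of ``insulating and without topological order'' \cite{KSY,Kub}, and it includes all band insulators. Let $m$ be the greatest common divisor of the Wyckoff multiplicities of $\Gamma$, counted per primitive cell. We prove the following, with holes counted negatively.
\begin{itemize}
\item For spinless fermions and any space group, the set of possible fillings is \emph{exactly} the group of ranks of twisted equivariant $K$-theory classes. Thus interactions do not enlarge the group of band insulator fillings. This group is $m\ZZ$ or $\frac m2\ZZ$, and both cases occur (Theorem \ref{thm:spinless}).
\item For spin-$\frac12$ electrons with arbitrary spin-orbit coupling and any space group, $\nu\in m\ZZ$ (Theorem \ref{thm:spin}).
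\item For time-reversal symmetric electrons in $P4_2/mbc$, the set of possible fillings is $8\ZZ$ (Theorem \ref{thm:135}).
\end{itemize}
The first two statements are proved uniformly, without going through the list of space groups.

The main point is that a test manifold does not have to be flat. An invertible state is the edge state of a pump in one more dimension. This pump can be pulled back along an equivariant \emph{immersion}, and the existence of immersions is a question about tangent bundles. We obtain an analytic edge index for every suitably framed manifold, and prove that it equals a topological expression in $\nu$ (Theorem \ref{thm:index}). Where no three-manifold has the required framing, we use a sphere bundle carrying a monopole.

The pump is due to Kitaev, see \cite{Kub}. Pulling lattice systems back along immersions is an idea of Hastings \cite{Has13}, who used Kirby's punctured torus. The gap estimate in the Appendix follows the method of Bravyi and Hastings \cite{BH}, and the appearance of bordism is in line with the predictions of \cite{FH}. What we leave unsettled is listed in the Outlook.

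\subsection*{Outline}
Section \ref{sec:warm} explains the idea for a glide reflection. Section \ref{sec:models} defines invertible states and relates band insulators to $K$-theory. In Section \ref{sec:index} we construct the edge index and prove the index theorem. Section \ref{sec:test} supplies the test manifolds, and Section \ref{sec:filling} derives the filling constraints. The Appendix contains the spectral gap estimate.

\medskip
{\bf Notation}: $V=\RR^3$, and $\Gamma$ is a space group with lattice $\Lambda$ and point group $P$. We also write $V$ for the flat vector bundle defined by the linear parts of $\Gamma$, and $\det$ for its determinant line. The coefficients $\Zor,\Qor$ are twisted by $\det$. We put $w_i=w_i(V)$ and
$$\kappa=w_2+w_1^2=w_2(V\otimes\det)\in H^2(\Gamma;\ZZ/2).$$

\section{Warm up: glide reflections and the Klein bottle}\label{sec:warm}
This section is heuristic and is not used in the proofs.

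For odd $L$, the group $\sf pg$ contains a copy of itself dilated by $L$. The quotient of the plane by this copy is a Klein bottle with the area of $L^2/2$ unit cells. An insulator wrapped around it would hold $\nu L^2/2$ particles, so $\nu$ should be even. This is the many-body counterpart, due to \cite{WPVZ}, of the even rank found in \cite{GT}.

Now suppose that the state $\psi$ has an inverse $\psi'$. Then we can also try manifolds which fold back on themselves, placing $\psi$ on the sheets that run forwards and $\psi'$ on the others. The total charge should be $\nu$ times the \emph{signed} volume. Folding gives access to many more manifolds, and so possibly to volumes with larger denominators.

It is awkward to describe the state at a fold directly. Instead we add a dimension and construct a process which returns the vacuum to itself, but which leaves $\psi$ behind on a horizontal edge. On a curved edge, the same process produces the folded state automatically. The manifold then only needs a thickening that is immersed in the larger space.

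\section{Many-body lattice models with space group symmetry}\label{sec:models}
\subsection{Space groups, charge and spin}
The \emph{multiplicity} of a point $x\in V$ with stabiliser $\Gamma_x$ is $|P|/|\Gamma_x|$, the number of points of its orbit per primitive cell. As above, $m=m(\Gamma)$ is the greatest common divisor of these numbers.

The full symmetry group $G$ is a central extension of $\Gamma$ by the group $\U(1)$ of charge conservation. In the \emph{spinless} case, $G=\Gamma\times\U(1)$. In the \emph{spin-$\frac12$} case, $G$ is the pullback of $\U(2)\to{\rm SO}(3)$ along the representation $V\otimes\det$. It then contains the double cover $\widetilde\Gamma$ of $\Gamma$ pulled back from ${\rm SU}(2)$.

Let $c\in H^2(BG;\QQ)$ be the first Chern class of $\U(1)$ in the first case, and half that of $\U(2)$ in the second. Then $H^\bullet(BG;\Qor)=H^\bullet(\Gamma;\Qor)[c]$. The group $H^3(\Gamma;\Qor)$ is spanned by a class $\vol$, normalised to be $1$ on the torus $T^3=V/\Lambda$, and the higher groups vanish. The \emph{degree} of $z\in H_3(\Gamma;\Zor)$ is
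$$\deg z=\langle\vol,z\rangle\in\QQ.$$

\subsection{Invertible states}
A \emph{system} is a set $S$ of sites with a pseudometric $d$ whose closed balls satisfy $|B(x,r)|\le C(1+r)^4$. Each site carries a finite-dimensional $\ZZ/2$-graded Hilbert space $\cH_x$ with an even unit vector $\Omega_x$. Tensor products are graded, so both fermions and bosons are allowed. We write $\Omega$ for the product state, called the \emph{vacuum}, and $q_x=1-|\Omega_x\rangle\langle\Omega_x|$. For $Z\subset S$, the unital positive map $\EE_Z$ takes the vacuum expectation outside $Z$.

An \emph{interaction} is a family $A=(A_x)_{x\in S}$ of even observables such that
$$\|A\|_k=\sup_x\Big(\|A_x\|+\sup_r\,(1+r)^k\|A_x-\EE_{B(x,r)}A_x\|\Big)<\infty\qquad\text{for all }k.$$
A collection of interactions, possibly on different systems, is \emph{uniform} if $C$ and each $\|\cdot\|_k$ are bounded on it. A \emph{driving} $K$ is a piecewise continuous path $K(s)$, $0\le s\le1$, of skew-adjoint interactions. The evolution generated by $\sum_xK_x(s)$ is an automorphism $\alpha_K$ of the observable algebra, and it takes the vacuum to $\Omega_K=\Omega\circ\alpha_K^{-1}$.

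A \emph{crystal} is a system on which $\Gamma$ acts with finitely many orbits and finite stabilisers, with distances given by an equivariant position map $S\to V$. The action is lifted to an action of $G$ by even unitaries $\cH_x\to\cH_{\gamma x}$ that preserve the vacuum vectors. In particular $\U(1)$ acts on $\cH_x$ as $e^{i\theta Q_x}$, where the \emph{charge} $Q_x$ has integer spectrum and $Q_x\Omega_x=0$. For electrons, $\cH_x$ is a Fock space and $\Omega_x$ is the empty state. For holes, $\Omega_x$ is a filled shell and $Q_x\le0$.

\begin{definition}\label{def:inv}
A $G$-invariant state $\psi$ of a crystal $S$ is \emph{invertible} if there are a state $\psi'$ of a crystal $S'$ and a $G$-invariant driving $K$ on $S\sqcup S'$ with $\psi\otimes\psi'=\Omega_K$. Its \emph{filling} is $\nu=\sum_{x\in S/\Lambda}\psi(Q_x)$.
\end{definition}

Invariance of $K$ means that $g\in G$ carries $K_x$ to $K_{gx}$. Stacking preserves invertibility and adds fillings.

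In the spin-$\frac12$ case we may also impose \emph{time reversal}. This is an even antiunitary $\mathsf T$ on each $\cH_x$ which fixes $\Omega_x$, commutes with $Q_x$ and $\widetilde\Gamma$, and satisfies $\mathsf T^2=(-1)^{Q_x}$. We then require $\psi$ and every $K_x(s)$ to be $\mathsf T$-invariant as well.

\subsection{Band insulators and $K$-theory}
The twisted equivariant $K$-theory of the Brillouin torus is $K_0(C^*(\Gamma))$, see \cite{FM,GT}. Restricting to $\Lambda$ and taking the fibre dimension gives the \emph{rank}
$$\rk:K_0(C^*(\Gamma))\to\ZZ,$$
which is $|P|$ times the canonical trace. The averaging projection of $\Gamma_x$ has rank $|P|/|\Gamma_x|$, so the image of $\rk$ contains $m\ZZ$.

\begin{lemma}\label{lem:band}
Every element of $\rk K_0(C^*(\Gamma))$ is the filling of an invertible state of spinless fermions.
\end{lemma}
\begin{proof}
Every class is a difference of classes of invariant projections $p$ on $l^2(\Gamma)\otimes\CC^n$ with rapidly decaying matrix elements. Take two fermionic crystals with these orbitals. The first has annihilation operators $a_i$ and the empty vacuum, and the second has annihilation operators $a_i'$ and the filled vacuum. The invariant driving $\frac\pi2\sum_{i,j}p_{ij}(a_i^*a_j'-a_i'^*a_j)$ moves the particles in the range of $p$ from the second crystal to the first. The result is a product of two quasi-free states. Both are therefore invertible, and their fillings are $\pm\rk p$. Stacking gives the claim.
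\end{proof}

\section{Construction of the many-body edge index}\label{sec:index}
Throughout this section, $\psi$ is an invertible state with filling $\nu$.

\subsection{The pump}
In $V\times\RR$, place a copy of $S$ at each height $j\in\ZZ$ and a copy of $S'$ at each height $j+\frac12$. Define a driving $J$ in two steps. First create $\psi\otimes\psi'$ on every pair of layers $(j,j+\frac12)$, using the driving of Definition \ref{def:inv}. Then run that driving backwards on every pair $(j+1,j+\frac12)$. The result is $G$-invariant, and
\begin{equation}
\Omega_J=\Omega.\label{pump}
\end{equation}
If we keep only the steps that act within the layers from $j_0$ to $j_1+\frac12$, we obtain $\psi$ on the bottom layer, $\psi'$ on the top layer, and the vacuum elsewhere.

\subsection{Test manifolds and their developments}
Let $X$ be a point or $S^2$. It will serve as a space of parameters.

\begin{definition}
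A \emph{test manifold} is a closed manifold $N$ of dimension $3+\dim X$, with a principal $G$-bundle $\mathcal P\to N$, a map $b:N\to X$, and a stable isomorphism $TN\cong V\oplus b^*TX$.
\end{definition}

Since $TX$ is stably trivial, such an isomorphism exists exactly when $TN-V$ is stably trivial. It gives $N$ a fundamental class with coefficients $\Zor$. By the Pontryagin--Thom construction and Serre's finiteness theorem, the bordism group of test manifolds is rationally isomorphic to $H_{\dim N}(BG\times X;\Qor)$.

Let $\widetilde N=\mathcal P/\U(1)$, a $\Gamma$-cover of $N$. A \emph{development} of $N$ is a $\Gamma$-equivariant immersion of codimension zero,
$$(f,b):\widetilde N\times(-2,2)\longrightarrow(V\times\RR)\times X,$$
in the homotopy class of the given data. We write $t$ for the coordinate on $(-2,2)$.

Developments exist. The stable isomorphism comes from an isomorphism $TN\oplus\RR\cong V\oplus\RR\oplus b^*TX$, because the rank of these bundles exceeds $\dim N$. Equivariant immersions are the sections of a flat bundle over $N\times\RR$ that satisfy an open, isotopy-invariant condition on their $1$-jets. For such conditions the Smale--Hirsch--Gromov $h$-principle holds near the hypersurface $N\times\{0\}$, and it is relative and $C^0$-dense \cite[\S7.2]{EM}. It remains to rescale $t$.

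The same argument applies to a bordism $Y$ between test manifolds, with $X$ replaced by $X\times[0,1]$. Developments given on $\partial Y$ extend to $Y$, after a common rescaling of $t$, and are products near $\partial Y$. By $C^0$-density we can arrange that the interior of $Y$ lies over $X\times(0,1)$.

\subsection{Main construction}
Fix a development and a connection on $\mathcal P$. Since $|P|$ annihilates the cohomology of $P$ in positive degrees, we can choose the origin so that the translation parts of $\Gamma$ lie in $\frac1{|P|}\Lambda$. For $L\equiv1\bmod|P|$, conjugation by the dilation $v\mapsto Lv$ then maps $\Gamma$ into itself. It does not change linear parts, so it lifts to an endomorphism $\phi_L$ of $G$. We let $L\to\infty$ through these values and put $R=L^{1/10}$. All estimates below are uniform in the parameter $\beta\in X$.

\begin{enumerate}
\item \emph{Sites.} Let $S_\beta$ consist of the pairs $(\tilde w,x)$, where $x$ is a site of the pump and $\tilde w\in\widetilde N\times[-1,1]$ satisfies $b(\tilde w)=\beta$ and has $Lf(\tilde w)$ equal to the position of $x$. We take these pairs modulo $\Gamma$, acting on $x$ through $\phi_L$. The Hilbert space of $w=[\tilde w,x]$ is obtained from $\cH_x$ by the associated bundle construction with $\mathcal P$ and $\phi_L$.

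Distances are measured in $L$ times the metric pulled back by the development, and different components are put far apart. Then $S_\beta$ has $O(L^4)$ sites, and its balls of radius up to a fixed multiple of $L$ are isometric to balls in the pump. So the growth constant $C$ is independent of $L$.

\item \emph{Driving.} Radial parallel transport from $w=[\tilde w,x]$ identifies the Hilbert spaces in $B(w,R)$ with those in $B(x,R)$, uniquely up to the action of $G$. As $J$ is $G$-invariant, $\EE_{B(x,R)}J_x$ defines an operator $J_w$ on $S_\beta$. Choose a continuous function $\chi$ with $\chi=1$ on $|t|\le0.5$ and $\chi=0$ on $|t|\ge0.6$. Put
$$K_w=\chi(t(w))J_w,\qquad\omega=\Omega_K,\qquad p_w=\alpha_K(q_w).$$
The drivings $K$ are uniform, $\U(1)$-invariant, and supported in $|t|\le0.7$.

\item \emph{Hamiltonian.} Choose continuous functions $\lambda,\lambda'$ with values in $[0,1]$, such that $\lambda=0$ on $|t|\le0.1$ and $\lambda=1$ on $|t|\ge0.2$, while $\lambda'=1$ on $|t|\le0.3$ and $\lambda'=0$ on $|t|\ge0.4$. Put
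$$H_w=\lambda(t(w))\,\EE_{B(w,R)}p_w+\lambda'(t(w))\,q_w\ \ge0,\qquad H=\sum_wH_w.$$
For large $L$, no term couples $t<0$ to $t\ge0$. Thus $H=H^-+H^+$, with one summand for each edge.
\end{enumerate}

\begin{proposition}\label{prop:line}
For large $L$, the lowest eigenvalue of $H$ is simple, with a gap above it that is bounded below independently of $L$. The ground states of $H^-$ form a $\U(1)$-equivariant line bundle $\cE_L\to X$.
\end{proposition}
\begin{proof}
We use the locality estimates (L1) and (L2) of the Appendix. Let $|t(w)|\le0.4$. In the rescaled metric the curvature of the connection is $O(L^{-2})$. The identifications centred at $w$ and at $y\in B(w,R)$ therefore differ, up to $G$, by on-site rotations $e^{i\theta Q}$ with $\theta=O(R^2/L^2)$. There are $O(R^4)$ such $y$, and each $J_y$ acts on $O(R^4)$ sites. So near $w$ the terms of $K$ and $J$ differ by $O(R^{10}/L^2)=O(1/L)$ in total. By (L2) and Eq.\ \eqref{pump},
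\begin{equation}
\omega(q_w)=O(1/L),\qquad\Omega(p_w)=O(1/L)\qquad\text{for }|t(w)|\le0.4.\label{middle}
\end{equation}
For every $w$ we have $\omega(p_w)=0$, and $\|p_w-\EE_{B(w,R)}p_w\|=O(L^{-\infty})$ by (L1). Hence $\sup_w\omega(H_w)\to0$.

Next we claim that $p_w\le o(1)+\sum_yg(d(w,y))H_y$ for a fixed rapidly decreasing function $g$. If $|t(w)|\ge0.2$, then already $p_w\le o(1)+H_w$. Otherwise, Eq.\ \eqref{middle} and Lemma \ref{lem:dom} give $p_w\le o(1)+\sum_yg(d(w,y))q_y$. Here $q_y\le H_y$ when $|t(y)|\le0.3$. The other sites are at a distance of at least a fixed multiple of $L$, and contribute $o(1)$. This proves the claim, and the first assertion follows from Proposition \ref{prop:gap}.

Since $H^-$ and $H^+$ act on different sites, $H^-$ also has a unique ground state. It depends continuously on $\beta$, except that sites may enter or leave at $t=0$ and $t=-1$. Near these values the only term acting on a site $w$ is $q_w$, so that site is exactly in the state $\Omega_w$. Inserting or deleting these invariant vectors glues the ground state lines into a bundle. It is equivariant because $H^-$ conserves charge.
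\end{proof}

\begin{remark}\label{rem:variants}
The proof has three immediate variants.
\begin{itemize}
\item[(a)] It applies to bordisms, and gives a line bundle over $X\times[0,1]$.
\item[(b)] It applies to any continuous uniform family of $\U(1)$-invariant drivings $K$ supported in $|t|\le0.7$, with $K_w=J_w$ for $|t(w)|\le0.5$. These families form a convex set, so they give isomorphic bundles for large $L$.
\item[(c)] If the connection is flat along the fibres of $b$, the errors in Eq.\ \eqref{middle} are $O(L^{-\infty})$. Then $\omega(H)=O(L^{-\infty})$.
\end{itemize}
\end{remark}

\begin{definition}
The \emph{analytic edge index} $\ind_L(N)\in\ZZ$ of a developed test manifold is the charge of the line $\cE_L$ if $X$ is a point, and the Chern number of $\cE_L$ if $X=S^2$.
\end{definition}

The index is additive under disjoint union. By Remark \ref{rem:variants}(a), it takes the same value on the two ends of a developed bordism once $L$ is large.

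\subsection{Index theorem}
We first compute the flat examples. For $X$ a point, take $T^3$ with the trivial $\U(1)$-bundle. For $X=S^2$, let $N_n=T^3\times S^2$, with $b$ the projection and with the $\U(1)$-bundle and connection pulled back from the bundle of degree $n$ on $S^2$. The development is the identity, up to the scale of $t$.

\begin{lemma}\label{lem:torus}
For large $L$, $\ind_L(T^3)=L^3\nu$ and $\ind_L(N_n)=nL^3\nu$.
\end{lemma}
\begin{proof}
For $T^3$, the system is a stack of layers on the torus $V/L\Lambda$. By Remark \ref{rem:variants}(b) we may cut the pump off sharply, as described after Eq.\ \eqref{pump}. By (L2), the charge $Q^-$ in the region $t<0$ then satisfies $\omega(Q^-)=L^3\nu+O(L^{-\infty})$. The operator $H\ge0$ has a uniform gap and $\omega(H)=O(L^{-\infty})$, so $\omega$ is within $O(L^{-\infty})$ of its ground state. As $\|Q^-\|=O(L^4)$, we obtain
$$\ind_L(T^3)=L^3\nu+O(L^{-\infty}).$$
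The left side is an integer. Taking third differences along the progression $L\equiv1\bmod|P|$ shows that $6|P|^3\nu\in\ZZ$. So $\nu$ is rational, and the error vanishes for large $L$.

The family for $N_n$ is this same system, twisted by the $\U(1)$-bundle of degree $n$. A line of charge $L^3\nu$ becomes a line bundle of Chern number $nL^3\nu$.
\end{proof}

\begin{theorem}\label{thm:index}
Let $\psi$ be an invertible state with filling $\nu$.
\begin{itemize}
\item[(a)] Let $N$ be a closed $5$-manifold with a principal $G$-bundle and a stable trivialisation of $TN-V$. Suppose that $\langle y\,c^2,[N]\rangle=0$ for all $y\in H^1(\Gamma;\Qor)$. Then $N$ has a development with
$$\ind_L(N)=L^3\,\nu\,\langle\vol\cdot c,[N]\rangle$$
for all large $L\equiv1\bmod|P|$. In particular $\nu\,\langle\vol\cdot c,[N]\rangle\in\ZZ$.
\item[(b)] Suppose that $\psi$ has spin $\frac12$ and time reversal symmetry. Let $M$ be a closed $3$-manifold with a $\Gamma$-cover and a stable trivialisation of $TM-V$. Then $\nu\deg[M]\in2\ZZ$.
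\end{itemize}
\end{theorem}
\begin{proof}
(a) Regard $N$ as a test manifold with $b$ null-homotopic, and put $r=\langle\vol\cdot c,[N]\rangle$. Let $e$ generate $H^2(S^2)$. The group $H^5(BG\times S^2;\Qor)$ is spanned by
$$\vol\cdot c,\qquad\vol\cdot e,\qquad y\,c^2,\qquad y\,c\,e\qquad\big(y\in H^1(\Gamma;\Qor)\big).$$
These classes take the values $r,0,0,0$ on $N$, and $n,1,0,0$ on $N_n$. Choose $k>0$ with $kr\in\ZZ$. Then $kN\sqcup N_0$ and $N_{kr}$ are rationally bordant, so some equal numbers of copies of them are bordant.

Give all copies of $N$ the same development and connection, and give the flat examples their standard ones. Extend these over the bordism. Bordism invariance and Lemma \ref{lem:torus} give $k\ind_L(N)=krL^3\nu$ for large $L$. Since $L$ and $L+|P|$ are coprime, $r\nu$ is an integer.

(b) Every closed $3$-manifold has $w_2(M)=w_1(M)^2$, so $\kappa$ vanishes on $M$. The $\Gamma$-cover therefore lifts to a $\widetilde\Gamma$-cover. This gives a $G$-bundle with a flat connection, on which $c=0$. Reversing the framing if necessary, we may assume $\deg[M]\ge0$. Then $M$ is rationally bordant to $\deg[M]\cdot T^3$, and the argument of (a) gives $\ind_L(M)=L^3\nu\deg[M]$.

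All identifications in the main construction can now be made with $\widetilde\Gamma$, which commutes with $\mathsf T$. So $\mathsf T$ acts on the finite system, commutes with $H^-$, and preserves the line $\cE_L$. An antiunitary operator on a line squares to $1$. Since $\mathsf T^2=(-1)^{Q^-}$, the charge $\ind_L(M)$ is even. Two coprime values of $L$ finish the proof.
\end{proof}

\section{Test manifolds for space groups}\label{sec:test}
\subsection{Cycles of small degree}
\begin{proposition}\label{prop:degree}
For every space group there is a class $z\in H_3(\Gamma;\Zor)$ of degree $1/m$.
\end{proposition}
\begin{proof}
The degrees form a finitely generated subgroup of $\QQ$ containing $1$, say $\frac1n\ZZ$. By the universal coefficient theorem, some $x\in H^3(\Gamma;\Zor)$ evaluates as $n\deg$. In particular $\langle x,[T^3]\rangle=n$. We must show that $m$ divides $n$.

Let $\mu\in\Gamma$ be a reflection. For $\gamma\in\Gamma$ and generic $v\in V$, let $s_\mu(\gamma)$ be the parity of the number of mirrors of conjugates of $\mu$ that separate $v$ from $\gamma v$. This does not depend on $v$, and defines a class $s_\mu\in H^1(\Gamma;\ZZ/2)$. On reflections, it is nonzero exactly on the conjugates of $\mu$. The Bockstein of $s_\mu^2$ is a torsion class in $H^3(\Gamma;\Zor)$, with mod 2 reduction $(\Sq^1+w_1)s_\mu^2=w_1s_\mu^2$. It restricts to the generator of $H^3(\langle\mu\rangle;\Zor)=\ZZ/2$, and to zero on reflections not conjugate to $\mu$. After adding such classes, we may assume that $x$ restricts to zero on every reflection.

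Choose an invariant triangulation of $V$ in which each stabiliser $\Gamma_\sigma$ fixes its simplex $\sigma$ pointwise. Let $U_j$ be the complement of the $j$-skeleton, with $U_{-1}=V$. The Thom isomorphism for the normal bundles of the simplices gives
$$H^3_\Gamma(U_{j-1},U_j;\Zor)\cong\bigoplus_{\sigma}H^j(\Gamma_\sigma;\ZZ),$$
where $\sigma$ runs over orbits of $j$-simplices. Regard $x$ as an element of $H^3_\Gamma(V;\Zor)$.

The $3$-simplices have trivial stabilisers, so $x$ vanishes on $U_2$. Hence $x|_{U_1}$ comes from the sum for $j=2$, which has a summand $\ZZ/2$ for each orbit of triangles lying in a mirror. Restriction to the barycentre of such a triangle is multiplication by the Euler class of the normal line, an isomorphism $H^2(\Gamma_\sigma;\ZZ)\to H^3(\Gamma_\sigma;\Zor)$. By our assumption all components vanish, so $x$ vanishes on $U_1$. It then vanishes on $U_0$, because finite groups have $H^1(\,\cdot\,;\ZZ)=0$.

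Thus $x$ is an integer combination of classes dual to orbits of vertices. Each of these evaluates on $T^3$ to a multiplicity, so $m$ divides $n$.
\end{proof}

Since oriented bordism vanishes in dimensions 1 and 2, every $z\in H_3(\Gamma;\Zor)$ is the fundamental class of a closed $3$-manifold $M\to B\Gamma$ with $w_1(M)=w_1$. By taking connected sums we can make $M$ connected. From $w_2(M)=w_1(M)^2$ we get
\begin{equation}
w_1(TM-V)=0,\qquad w_2(TM-V)=\kappa.\label{obstruction}
\end{equation}
A stable bundle on a $3$-complex is trivial when its first two Stiefel--Whitney classes vanish. So $\kappa$ is the only obstruction to using $M$ itself as a test manifold.

\subsection{Sphere bundles}
\begin{proposition}\label{prop:sphere}
Let $\psi$ be an invertible state with filling $\nu$, and let $z\in H_3(\Gamma;\Zor)$. In the spinless case, assume that $\langle w_1\kappa,z\rangle=0$. Then $\nu\deg z\in\ZZ$.
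\end{proposition}
\begin{proof}
Represent $z$ by a connected $M$ as above. Let $W\to M$ be an oriented bundle of rank $3$ with $w_2(W)=\kappa$, and let $N$ be its sphere bundle. Then $TN\oplus\RR$ is the pullback of $TM\oplus W$, so $TN-V$ is stably trivial by Eq.\ \eqref{obstruction}. We will choose $W$ and a $G$-bundle on $N$ such that $c$ has degree $\pm1$ on the fibres and $\langle y\,c^2,[N]\rangle=0$ for all $y\in H^1(\Gamma;\Qor)$. Then $\langle\vol\cdot c,[N]\rangle=\pm\deg z$, and Theorem \ref{thm:index}(a) applies.

\emph{Spin $\frac12$.} Take $W=V\otimes\det$. On $N$ it splits into a trivial line and the vertical tangent bundle. Its structure group thus reduces to ${\rm SO}(2)$, which lifts to $\U(2)$ as the matrices ${\rm diag}(e^{i\theta},1)$. This defines the $G$-bundle. The class $2c$ is, up to sign, the vertical Euler class. So $c$ has degree $\pm1$ on the fibres, and $4c^2=p_1(W)=0$.

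\emph{Spinless.} We claim that $\kappa$ is the reduction of $c_1(\xi)$ for a complex line bundle $\xi$ on $M$. The obstruction is a $2$-torsion element of $H^3(M;\ZZ)$. It vanishes if $M$ is orientable. Otherwise it is detected by its reduction $\Sq^1\kappa=w_1\kappa$, which is zero by assumption.

Take $W=\xi\oplus\RR$, so that $N=\mathbb P(\xi\oplus\CC)$, and use the tautological line bundle. Then $c^2=\pm c\,c_1(\xi)$. If $H^1(\Gamma;\Qor)=0$, there is nothing more to check. Otherwise $\det$ is a subrepresentation of $V$, so $V=\det\oplus V_0$ with $V_0$ a flat complex line bundle. In that case we choose $\xi=V_0\otimes_\RR\det$. Its Chern class reduces to $w_2+w_1^2$ and is rationally zero.
\end{proof}

\subsection{Mirrors and balanced surfaces}
It remains to understand the number $\langle w_1\kappa,z\rangle$. We will see that it can either be changed without changing the degree, or be accounted for by a band insulator.

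A \emph{mirror-glide pair} $(\mu,g)$ in $\Gamma$ consists of a reflection $\mu$ and a glide reflection $g$ of infinite order which commute and have perpendicular planes.

\begin{lemma}\label{lem:pair}
For each mirror-glide pair $(\mu,g)$ there is a class $z_g\in H_3(\Gamma;\Zor)$ of degree zero such that $\langle y\kappa,z_g\rangle=y(g)$ for all $y\in H^1(\Gamma;\ZZ/2)$. In particular $\langle w_1\kappa,z_g\rangle=1$.
\end{lemma}
\begin{proof}
The pair generates $\ZZ/2\times\ZZ$, whose mod 2 cohomology is generated by classes $u,v$ dual to $\mu,g$, with $v^2=0$. On this subgroup $w_1=u+v$ and $\kappa=u^2+uv$. Let $z_g$ be the twisted Bockstein of the mod 2 class $[\RR P^3\times S^1]$. It is $2$-torsion. Since
$$(\Sq^1+w_1)u^3=(\Sq^1+w_1)u^2v=u^3v,$$
both $u^3$ and $u^2v$ evaluate to $1$ on $z_g$. So $\langle u\kappa,z_g\rangle=0$ and $\langle v\kappa,z_g\rangle=1$.
\end{proof}

A \emph{balanced surface} is the regular zero set $\Sigma\subset V$ of a smooth function $F$ with $F(\gamma v)=\det(\gamma)F(v)$ for all $\gamma\in\Gamma$. An orientation-reversing $\gamma$ exchanges the two sides of $\Sigma$. Hence $\Sigma$ has a $\Gamma$-invariant orientation.

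\begin{lemma}\label{lem:exist}
If $P$ is a $2$-group and $\Gamma$ has no mirror-glide pair, then a balanced surface exists (possibly empty).
\end{lemma}
\begin{proof}
Suppose that an element preserves the mirror of $\mu$ and reverses its orientation. After multiplying it by $\mu$ and by a lattice translation if necessary, we obtain a mirror-glide pair. So there is no such element. In particular, distinct mirrors are disjoint, because a dihedral $2$-group generated by two reflections contains two perpendicular ones.

We can therefore define $F$ near the mirrors as a signed distance, choosing the sign once for each orbit. The other points whose stabilisers reverse orientation are isolated. Their stabilisers are generated by an inversion or a fourfold rotoinversion, and we take $F$ to be a coordinate along an invariant axis. Near the isolated points with non-cyclic rotation stabiliser, we take $F=\pm1$.

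Extend $F$ equivariantly. On the rest of the rotation axes, the stabilisers act trivially on $\det$. So an equivariant perturbation makes the restriction of $F$ to the axes transverse to zero. Now $0$ is a regular value near all points with nontrivial stabiliser. On the remaining set the action is free, and ordinary transversality applies in the quotient.
\end{proof}

\begin{lemma}\label{lem:RR}
Let $\Sigma$ be a balanced surface, and let $\chi_\Sigma$ be the Euler characteristic of $\Sigma/\Lambda$. Then $\frac12\chi_\Sigma\in\rk K_0(C^*(\Gamma))$. For every $z\in H_3(\Gamma;\Zor)$, the number $\chi_\Sigma\deg z$ is an integer, and
$$\langle w_1\kappa,z\rangle\equiv\chi_\Sigma\deg z\mod2.$$
\end{lemma}
\begin{proof}
The metric and orientation make $\Sigma$ a Riemann surface on which $\Gamma$ acts holomorphically, properly and cocompactly. Its Dolbeault operator has an index in $K_0(C^*(\Gamma))$. Restricted to $\Lambda$, this is the index bundle of the Dolbeault operators on $\Sigma/\Lambda$ twisted by Bloch momenta. By Riemann--Roch its rank is $\frac12\chi_\Sigma$.

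Represent $z$ by $M$, and choose an equivariant map $h:\widetilde M\to V$ transverse to $\Sigma$. Then $A=h^{-1}(\Sigma)/\Gamma$ is a closed oriented surface in $M$, dual to $w_1$. On $A$ we have $V=h^*T\Sigma\oplus\det$, and $w_1^2=0$ because $A$ is orientable. So $\langle w_1\kappa,z\rangle=\langle\kappa,[A]\rangle$ is the Euler number of $h^*T\Sigma$ modulo 2.

To compute this number, pass to the $|P|$-fold cover $\widetilde M/\Lambda$. It maps to $T^3$ with degree $|P|\deg z$. The preimage of $A$ maps to each component of $\Sigma/\Lambda$ with the same degree. So the Euler number is $|P|\chi_\Sigma\deg z$ on the cover, and $\chi_\Sigma\deg z$ on $A$.
\end{proof}

\section{Filling constraints}\label{sec:filling}
\subsection{Spinless fermions}
\begin{theorem}\label{thm:spinless}
For every three-dimensional space group $\Gamma$, the set of fillings of invertible states of spinless fermions equals $\rk K_0(C^*(\Gamma))$. This group is $m\ZZ$ if some $z\in H_3(\Gamma;\Zor)$ of degree $1/m$ has $\langle w_1\kappa,z\rangle=0$, and it is $\frac m2\ZZ$ otherwise.
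\end{theorem}
\begin{proof}
Write $\mathcal F$ for the set of fillings and $\mathcal R$ for the group of ranks. By Lemma \ref{lem:band}, $m\ZZ\subset\mathcal R\subset\mathcal F$. In the first case, Proposition \ref{prop:sphere} gives $\mathcal F\subset m\ZZ$, and we are done.

In the second case, take $z$ of degree $1/m$ from Proposition \ref{prop:degree}, so that $\langle w_1\kappa,z\rangle=1$. Proposition \ref{prop:sphere} applied to $2z$ gives $\mathcal F\subset\frac m2\ZZ$. It remains to find an odd multiple of $\frac m2$ in $\mathcal R$.

There is no mirror-glide pair, since otherwise $z+z_g$ would put us in the first case. Let $\Gamma'\subset\Gamma$ be the preimage of a Sylow $2$-subgroup of $P$, and let $k$ be its index, which is odd. By Lemma \ref{lem:exist}, $\Gamma'$ has a balanced surface $\Sigma$. The transfer of $z$ to $\Gamma'$ has degree $k/m$ and still pairs to $1$ with $w_1\kappa$. By Lemma \ref{lem:RR}, the integer $k\chi_\Sigma/m$ is odd, and $K_0(C^*(\Gamma'))$ contains a class of rank $\frac12\chi_\Sigma$. Induction to $\Gamma$ preserves the trace, so it multiplies the rank by $k$. The induced class has rank $\frac m2\cdot k\chi_\Sigma/m$, as required.
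\end{proof}

\begin{remark}
The ranks of projections form a semigroup that generates $\mathcal R$. So every sufficiently large allowed filling is attained by a band insulator without holes. Also, the proof of $\mathcal F\subset\mathcal R$ does not use the statistics of the particles. The constraint therefore holds for bosons, and for each spin component of electrons when these are conserved separately and $\Gamma$ does not act on spin.
\end{remark}

\subsection{Electrons with spin-orbit coupling}
\begin{theorem}\label{thm:spin}
For every three-dimensional space group, the filling of an invertible state of spin-$\frac12$ electrons lies in $m\ZZ$. Every element of $2m\ZZ$ occurs, even with time reversal symmetry. Every element of $m\ZZ$ occurs if the multiplicities of the points with cyclic stabiliser have greatest common divisor $m$.
\end{theorem}
\begin{proof}
The first assertion follows from Propositions \ref{prop:degree} and \ref{prop:sphere}. For the second, fill a spin doublet at each point of an orbit. This state and its hole counterpart are created together from the vacuum by an invariant on-site rotation. So both are invertible, with fillings $\pm2$ times the multiplicity, and we can stack them. If the stabiliser is cyclic, its preimage in $G$ is abelian. The doublet then contains an invariant line, and we can fill that line alone.
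\end{proof}

\begin{example}
Let $\Gamma=Ia\bar3d$ (No.\ 230). The multiplicities are $8,12,16,24,48$, so $m=4$, and both $8$ and $12$ occur for cyclic stabilisers \cite{ITA}. Schoen's gyroid \cite{Sch} is a balanced surface for $\Gamma$, with genus $3$ modulo $\Lambda$. Its Dolbeault class has rank $-2$. So the fillings form the group $2\ZZ$ for spinless fermions, and $4\ZZ$ for spin-$\frac12$ electrons.

Counting charge on a flat manifold gives the same constraint in both cases. The factor $4$ therefore cannot be obtained in that way, and the sphere bundle is essential.

The Dolbeault class has trace $-1/24$, whereas the orders of the finite subgroups of $\Gamma$ divide $12$. Such unexpected denominators were discovered by Roy \cite{Roy} for other groups. Band insulators at fillings that no atomic insulator can have are studied in \cite{PWZV,PVW}.
\end{example}

\subsection{Time reversal and the group $P4_2/mbc$}
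Theorem \ref{thm:index}(b) applies to the flat manifolds $V/\Gamma_0$. This proves the constraints of \cite{WPVZ} for invertible states. To go further we need other three-manifolds on which $\kappa$ vanishes.

\begin{lemma}\label{lem:spinbordism}
Suppose that $\kappa\ne0$ in $H^2(\Gamma;\ZZ/2)$. Let $z\in H_3(\Gamma;\Zor)$ satisfy $\langle y\kappa,z\rangle=0$ for all $y\in H^1(\Gamma;\ZZ/2)$. Then $z=[M]$ for a closed $3$-manifold with $TM-V$ stably trivial.
\end{lemma}
\begin{proof}
We need a representative with a spin structure on $TM-V$. Consider the Atiyah--Hirzebruch spectral sequence for the spin bordism of the Thom spectrum of $-V$. The differentials $d_2$ out of the rows $0$ and $1$ are dual to $\Sq^2$ on the Thom spectrum, preceded in row $0$ by reduction mod 2 \cite{Tei}. Under the Thom isomorphism this operation is
$$y\longmapsto\Sq^2y+w_1\Sq^1y+\kappa y.$$
For $y$ of degree $1$ it gives $w_1y^2+\kappa y$. The class $w_1y^2=(\Sq^1+w_1)y^2$ vanishes on $H_3(\Gamma;\Zor)$, so $d_2z=0$. The differential $d_3$ lands in a quotient of $E^2_{0,2}=\ZZ/2$. That group is already killed by $d_2$, since the operation sends $1$ to $\kappa\ne0$. So $z$ survives.
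\end{proof}

\begin{theorem}\label{thm:135}
For $\Gamma=P4_2/mbc$, the set of fillings of time-reversal symmetric invertible states of spin-$\frac12$ electrons is $8\ZZ$.
\end{theorem}
\begin{proof}
We use the following description \cite{ITA}. The group $\Gamma$ is generated by the reflection $\mu:(v_1,v_2,v_3)\mapsto(v_1,v_2,-v_3)$ and the subgroup $\Gamma_1=P4_2bc$ (No.\ 106). The latter is generated by $\Lambda=\ZZ^3$ and
$$(v_1,v_2,v_3)\mapsto(v_1+\tfrac12,\tfrac12-v_2,v_3),\qquad(v_1,v_2,v_3)\mapsto(-v_2,v_1,v_3+\tfrac12).$$
Both groups have $m=4$. By Theorem \ref{thm:spin}, all of $8\ZZ$ occurs.

Twice the vertical displacement is a homomorphism $\tau:\Gamma_1\to\ZZ$. Its kernel acts on horizontal planes as the wallpaper group
$${\sf pgg}=\langle g_1,g_2\mid(g_1g_2)^2=(g_1g_2^{-1})^2=1\rangle,$$
where $g_1,g_2$ are perpendicular glide reflections. Both $(\mu,g_1)$ and $(\mu,g_2)$ are mirror-glide pairs.

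By Proposition \ref{prop:degree}, there is a manifold $M_1\to B\Gamma_1$ of degree $\frac14$ with $w_1(M_1)=w_1$. We claim that $\langle\tau\kappa,[M_1]\rangle=0$. This number is $\langle\kappa,[A]\rangle$, where $A$ is a regular fibre of a map $M_1\to S^1$ representing $\tau$. The surface $A$ is two-sided and has holonomy in $\sf pgg$. On it, $V$ is the sum of a trivial line and two lines with classes $y_1,y_2$, and $w_1(A)=y_1+y_2$. The Wu relation $y_1^2=w_1(A)y_1$ gives $w_2=y_1y_2=0$. Moreover $w_1^2=0$, since $w_1$ lifts to the homomorphism ${\sf pgg}\to\ZZ/4$ that sends both generators to $1$. This proves the claim.

Now consider the functional $y\mapsto\langle y\kappa,[M_1]\rangle$ on $H^1(\Gamma;\ZZ/2)$. If $y(g_1)=y(g_2)=0$, then $y$ restricts to a multiple of $\tau$ on $\Gamma_1$, and the functional vanishes on $y$. So it has the form $\epsilon_1y(g_1)+\epsilon_2y(g_2)$ with $\epsilon_i\in\{0,1\}$. By Lemma \ref{lem:pair}, the class
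$$z=[M_1]+\epsilon_1z_{g_1}+\epsilon_2z_{g_2}$$
has degree $\frac14$ and pairs to zero with every $y\kappa$. Also $\kappa\ne0$, as one sees by restricting to a twofold rotation. Lemma \ref{lem:spinbordism} and Theorem \ref{thm:index}(b) now give $\nu/4\in2\ZZ$.
\end{proof}

In particular, no interaction can turn the double Dirac semimetal of \cite{WKRK} at filling $4$ into a symmetric invertible insulator.

\section*{Outlook}
\addcontentsline{toc}{section}{\protect\numberline{}Outlook}
Theorem \ref{thm:spinless} is complete for spinless fermions, but a factor of two remains undecided in some other classes. For bosons, we have not determined whether odd multiples of $\frac m2$ can occur. For electrons, Theorem \ref{thm:spin} does not always decide between $m\ZZ$ and $2m\ZZ$. With time reversal one expects $2m\ZZ$ for every space group. Among the groups where flat manifolds fall short of this, we have proved it only for $P4_2/mbc$. Combining the sphere bundles of Proposition \ref{prop:sphere} with Kramers degeneracy appears to need a lattice version of the CRT theorem.

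We have also assumed invertibility throughout, with an inverse in the same symmetry class. It would be interesting to know whether the same constraints follow from a unique gapped ground state alone, and what replaces them in the presence of anyons.

\appendix
\section{Appendix: Uniqueness of the edge ground state}
We use three standard facts. Constants depend only on the uniform collections involved.
\begin{itemize}
\item[(L1)] If $K$ and $A$ are uniform, so are the interactions $\alpha_K^{\pm1}(A_x)$. For each $k$ there are $C,n$ such that $\|\alpha_K^{\pm1}(A)-A\|_k\le C\sup_s\|K(s)\|_n\|A\|_n$. For the dynamics $\tau_u$ of a uniform self-adjoint interaction, $\|\tau_u(A)\|_k\le C(1+|u|)^n\|A\|_n$.
\item[(L2)] Suppose that two systems are identified on a ball $B=B(x,r)$, and carry uniform drivings $K,K'$. Let $a$ be an even observable at $x$ with $\|a\|\le1$. Then $\Omega(\alpha_K^{\pm1}a)$ and $\Omega(\alpha_{K'}^{\pm1}a)$ differ by at most
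$$2\sum_{y\in B(x,r/2)}\sup_s\|\EE_BK_y(s)-\EE_BK'_y(s)\|+O(r^{-\infty}).$$
\item[(L3)] There is a bounded, rapidly decreasing real function $\mathsf w$ with the following property. Let $H(s)$ be a $C^1$ path of Hamiltonians on a finite system, with simple lowest eigenvalue and gap at least $\frac14$. Then the unitaries generated by $i\int\mathsf w(u)\,\tau^{H(s)}_u(\partial_sH(s))\,du$ carry the ground state of $H(0)$ to that of $H(s)$.
\end{itemize}
The first two are consequences of Lieb--Robinson bounds and Duhamel's formula, see \cite{NSY,KS}, and \cite{NSYf} for fermions. The polynomial growth in $u$ comes from treating terms of range below and above $\sqrt r$ separately when estimating propagation over a distance $r$, as in \cite{MKN}. The third fact is Hastings' spectral flow \cite{BMNS}.

Below, all systems are finite and depend on $L\to\infty$, and $\cN=\sum_xq_x$.

\begin{lemma}\label{lem:dom}
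Let $A$ be a uniform sequence of self-adjoint interactions.
\begin{itemize}
\item[(a)] If $A_x\Omega=0$ for all $x$, then $\pm A_x\le\sum_yg(d(x,y))q_y$ for a rapidly decreasing $g\ge0$ independent of $L$. Moreover $\pm\sum_xA_x\le C\|A\|_7\,\cN$.
\item[(b)] If $A_x\ge0$ and $\sup_x\Omega(A_x)\to0$, then $A=A'+D$, where $A'_x\ge0$, $A'_x\Omega=0$, and $\|D\|_k\to0$ for every $k$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $x$, write $\EE_n=\EE_{B(x,n)}$ and $\EE_{-1}=0$, and let $\Pi_n$ be the projection onto the vacuum in $B(x,n)$.

(a) The self-adjoint operator $a_n=(\EE_n-\EE_{n-1})A_x$ is supported in $B(x,n)$ and annihilates $\Omega$. Hence
$$\pm a_n\le\|a_n\|(1-\Pi_n)\le\|a_n\|\sum_{y\in B(x,n)}q_y.$$
Since $\|a_n\|\le C_k\|A\|_k(1+n)^{-k}$, summing over $n$ and then over $x$ gives both claims.

(b) Choose positive $\epsilon\to0$ with $\Omega(A_x)\le\epsilon$, and put $n=|\log\epsilon|$ and $a=\EE_nA_x\ge0$. Then $\|a\Pi_n\|^2=\Omega(a^2)\le\|a\|\epsilon$. So $A'_x=(1-\Pi_n)a(1-\Pi_n)$ differs from $a$ by an operator of norm $O(\sqrt\epsilon)$ supported in $B(x,n)$. It follows that $\|D\|_k=O(n^k\sqrt\epsilon)+O(n^{-\infty})\to0$.
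\end{proof}

\begin{lemma}\label{lem:stable}
Let $A$ be uniform with $A_x\ge0$ and $A_x\Omega=0$. Let $D$ be self-adjoint with $\|D\|_k\to0$ for every $k$. For large $L$, the operator $\cN+\sum_x(A_x+D_x)$ has a simple lowest eigenvalue and a gap of at least $\frac12$.
\end{lemma}
\begin{proof}
Put $H(s)=\cN+\sum_x(A_x+sD_x)$. At $s=0$ the ground state is $\Omega$ and the gap is at least $1$. By continuity it suffices to show the following, for $L$ large independently of $s$: if the gap is at least $\frac14$ on $[0,s]$, then it is at least $\frac12$ at $s$.

Let $U$ be the unitary from (L3). By (L1), every seminorm of its generator tends to zero. The same then holds for
$$D'_x=U^*(q_x+A_x+sD_x)U-q_x-A_x.$$
Subtract scalars so that $\Omega(D'_x)=0$. Since $\Omega$ is an eigenvector of $U^*H(s)U$, we have $\sum_xD'_x\Omega=0$.

We now rearrange this sum so that each term annihilates $\Omega$. Order the sites. Label a nonempty set $Z$ of sites by $(y,r)$, where $y$ is its first element and $r$ is the least integer with $Z\subset B(y,r)$. For an even vector $\eta\perp\Omega$, let $\eta_{y,r}$ be its component in which the set of sites with $q=1$ has label $(y,r)$. Define
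$$\mathsf C(\eta)=\sum_{y,r}\big(|\eta_{y,r}\rangle\langle\Omega|\big)_{B(y,r)},$$
where each summand acts as the identity outside the indicated ball. The map $\mathsf C$ is linear, with $\mathsf C(\eta)\Omega=\eta$ and $\mathsf C(\eta)^*\Omega=0$. If $\eta$ is the vacuum outside $B(x,n)$, only $O((1+n)^5)$ labels occur. Then $\mathsf C(\eta)$ is supported in $B(x,3n+1)$ and has norm $O((1+n)^5\|\eta\|)$. Applying this to the pieces $(\EE_n-\EE_{n-1})D'_x$, we see that
$$D''_x=D'_x-\mathsf C(D'_x\Omega)-\mathsf C(D'_x\Omega)^*$$
satisfies $\|D''\|_7\to0$. By construction $D''_x\Omega=0$, and by linearity $\sum_xD''_x=\sum_xD'_x$.

Lemma \ref{lem:dom}(a) now gives $\sum_xD'_x\ge-\frac12\cN$ for large $L$. Up to an additive constant, $U^*H(s)U$ therefore annihilates $\Omega$ and dominates $\frac12\cN$.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $K$ be a uniform sequence of drivings, and let $(H_x)$ be a uniform sequence of interactions with $H_x\ge0$. Suppose that
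$$\Omega_K(H_x)\le\epsilon,\qquad\alpha_K(q_x)\le\epsilon+\sum_yg(d(x,y))H_y\qquad\text{for all }x,$$
where $\epsilon\to0$ and $g\ge0$ is a fixed rapidly decreasing function. For large $L$, the operator $\sum_xH_x$ has a simple lowest eigenvalue and a gap bounded below independently of $L$.
\end{proposition}
\begin{proof}
By (L1) we may apply $\alpha_K^{-1}$ and assume $K=0$. Write $g_{xy}=g(d(x,y))$, and let $a>0$ be a uniform bound for $\sum_yg_{xy}$. The interaction
$$A_x=\Big(\epsilon+\sum_yg_{xy}H_y-q_x\Big)+\Big(a-\sum_yg_{xy}\Big)H_x$$
is uniform and positive, and $\sup_x\Omega(A_x)\to0$. Up to an additive constant, $a\sum_xH_x=\cN+\sum_xA_x$. By Lemmas \ref{lem:dom}(b) and \ref{lem:stable}, the lowest eigenvalue of $\sum_xH_x$ is simple and the gap is at least $1/(2a)$.
\end{proof}

\end{document}
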